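\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb R}
\newcommand\cS{\mathcal S}
\newcommand\cG{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\pa{\partial}
\newcommand\set[1]{\{#1\}}
\newcommand\jap[1]{\langle #1\rangle}

\title{Existence and minimality of functorial compactifications of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a diagram of linear maps extends to b-maps between compact
manifolds with corners, with prescribed arrows becoming b-fibrations. Kottke's
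many body compactification achieves this if certain families of subspaces are
finite. We prove that otherwise no compactification does, and that the many
body solution is minimal in three senses. The main tool is a functor which
recovers a system of subspaces from an arbitrary compactification. We also
classify the posets and directed graphs on which every diagram of surjections
can be compactified.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Analysis on a non-compact space usually involves several spaces at once,
together with maps along which functions are pulled back and integrated.
Asymptotic expansions survive these operations if the spaces are compactified
to manifolds with corners in such a way that the maps become b-maps, and those
used for integration become b-fibrations \cite{Mel92}. Such compactifications
are normally built by hand, one problem at a time. When a construction fails,
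it is hard to tell whether a better one would have succeeded.

In this paper we settle the question for vector spaces and linear maps. The
starting point is a theorem of Kottke \cite{Kot}. A \emph{linear system}
$\cS_X$ is a finite family of subspaces of $X$ which contains $\set0$ and $X$
and is closed under intersection. It determines the \emph{many body
compactification} $\wh X$ of Vasy \cite{Vas}. Kottke proves that a linear map
$f:X\to Y$ extends to a b-map $\wh X\to\wh Y$ if it is \emph{admissible},
meaning $f^{-1}(\cS_Y)\subset\cS_X$. The extension is a b-fibration if $f$ is
an \emph{admissible quotient}, meaning that also $f(\cS_X)=\cS_Y$.

We show that these conditions are necessary, and remain so when many body
spaces are replaced by arbitrary ones. By a \emph{compactification} of $X$ we
mean any compact manifold with corners whose interior is $X$. No relation
between its boundary and the linear structure is assumed. A compactification of
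a diagram of linear maps, in which some surjections have been \emph{marked}, is
a choice of compactifications of its spaces such that all arrows extend to
b-maps and the marked ones to b-fibrations. The diagram \emph{generates} a
family of subspaces in each of its spaces, by intersections, preimages, and
images under marked arrows.

\begin{thm-}[Theorem~\ref{T:functor}, Corollary~\ref{C:exist} and Theorem~\ref{T:mb}]
\mbox{}
\begin{enumerate}[{\normalfont(i)}]
\item Every compactification $M$ of $X$ determines a linear system $\cS(M)$,
and $\cS(\wh X)=\cS_X$. With respect to these systems, a linear map which
extends to a b-map is admissible, and one which extends to a b-fibration is an
admissible quotient.
\item A diagram has a compactification if and only if each generated family is
finite. In that case the many body spaces of these families form one.
\item A linear map extends continuously to $\wh X\to\wh Y$ if and only if it is
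admissible, and then the extension is a product on each boundary hypersurface.
The extension is open, or a b-submersion, or a b-fibration, if and only if the
map is an admissible quotient.
\end{enumerate}
\end{thm-}

The obstruction in (ii) occurs in very small examples. No compactification of
$\bbR^2\times\bbR^2$ makes the four maps sending $(u,v)$ to $u$, $v$, $u-v$ and
$u_2+v_1$ into b-fibrations, however the targets are compactified. When the
obstruction vanishes, the many body solution is the best possible in the
following senses.

\begin{thm-}[Theorems~\ref{T:count} and \ref{T:dominate}]
Let $(M_a)$ compactify a diagram $(X_a)$, and let $\wh X_a$ be the many body
spaces of the generated families.
\begin{enumerate}[{\normalfont(i)}]
\item The maximal codimension of a corner of $M_a$ is at least that of $\wh X_a$.
\item If the identity extends to a b-map from $M_a$ to the radial
compactification $\ol X_a$, then $M_a$ has at least as many boundary
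hypersurfaces as $\wh X_a$.
\item If this holds for all $a$, or more generally if all $M_a$ are conic
(Definition~\ref{D:conic}), then after finitely many blow-ups of corners each
$M_a$ maps onto $\wh X_a$ by a b-map extending the identity.
\end{enumerate}
\end{thm-}

We also identify the shapes for which the obstruction always vanishes. Write
$(n_1,\dots,n_k)$ for the disjoint union of chains with $n_1,\dots,n_k$ elements.

\begin{thm-}[Theorems~\ref{T:poset} and \ref{T:graph}]
Let $P$ be a finite poset. Every family of projections $X\to X/K_p$ whose
kernels are ordered as $P$ extends simultaneously to b-fibrations if and only
if $P$ contains none of $(1,1,1,1)$, $(2,2,2)$ and $(1,2,3)$. In particular
three projections always extend, and four need not. There is likewise an
explicit list of the finite directed graphs on which every diagram of
surjections extends to b-fibrations.
\end{thm-}

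For an individual diagram of another shape one still has to decide whether the
generated families are finite. We do not know an algorithm for this.

Earlier work on the subject is constructive. Melrose and Singer \cite{MS} built
the scattering products, and Melrose \cite{Mel23} axiomatized such families of
spaces and b-fibrations. Ammann, Mougel and Nistor \cite{AMN} identified $\wh X$
with the closure of $X$ in $\prod_{V\in\cS_X}\ol{X/V}$; our
Proposition~\ref{P:mapping} is a version of this for b-maps. Kottke and Rochon
\cite{KR} placed many body spaces in a category with products and transverse
fiber products. In toroidal geometry, Abramovich and Karu \cite{AK} make a
single morphism equidimensional by arranging that cones map onto cones, a
condition analogous to $f(\cS_X)=\cS_Y$. We know of no earlier obstruction
which applies to all compactifications. The ``if'' half of the existence
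criterion is Kottke's theorem, which we quote.

\medskip
The paper is organized as follows. Diagrams are defined in \S\ref{S:lin}, and
\S\ref{S:bkg} collects facts on corners and many body spaces. The three
theorems are proved in \S\ref{S:functor}, \S\ref{S:min} and \S\ref{S:shapes}
respectively. In \S\ref{S:appl} we apply them to the compactification of the
products $X^n$.

\section{Linear systems and diagrams}\label{S:lin}

Vector spaces are real and finite dimensional, with a fixed inner product. For
$V\subset X$ let $\pi_V:X\to X/V\cong V^\perp$ be the projection, and put
\[
 \jap x=(1+|x|^2)^{1/2},\qquad d_V(x)=|\pi_Vx|,\qquad r_V(x)=\jap{\pi_Vx}.
\]
We write $u\asymp v$ if each of $u,v$ is at most a constant multiple of the
other. For a linear map $f:X\to Y$, equivalence of norms gives
\begin{equation}\label{E:dist}
 d_{V\cap V'}\asymp\max(d_V,d_{V'}),\qquad
 d_{f^{-1}(W)}\asymp d_W\circ f,\qquad
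 d_{f(V)}(y)\asymp\inf_{f(x)=y}d_V(x),
\end{equation}
where $f$ is surjective in the last relation. The same holds with $r$ in place
of $d$.

Given a linear system $\cS_X$, the \emph{hull} of a subset of $X$ is the
smallest element of $\cS_X$ containing it. A nonzero subspace is not a finite
union of proper subspaces, so it contains a unit vector with the same hull.
Note also that a surjective admissible map with $f(\cS_X)\subset\cS_Y$ is an
admissible quotient.

\begin{defn}
A \emph{diagram} is a directed graph with a vector space $X_a$ at each vertex
$a$ and a linear map on each arrow, together with a set of \emph{marked}
arrows, whose maps are surjective. Loops, multiple arrows and infinite graphs
are allowed. The \emph{generated families} $\cG_a$ are the smallest families of
subspaces of the $X_a$ which contain $\set0$ and $X_a$, and are closed under
intersections, preimages under all arrows, and images under marked arrows.
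\end{defn}

The three operations act summand by summand on a direct sum of diagrams. Hence
\emph{the generated families of a direct sum of two diagrams are finite if and
only if those of both summands are.}

\section{On manifolds with corners}\label{S:bkg}

We follow the conventions of \cite{Mel92}. Boundary hypersurfaces $H$ are
embedded and connected, with defining functions $\rho_H$. A \emph{stratum} is a
component of the set of points of a given codimension, and the \emph{depth} is
the largest codimension that occurs. A compact manifold with corners has
finitely many strata.

A \emph{monomial} is a product $\rho^\alpha=\prod_H\rho_H^{\alpha_H}$ with
$\alpha_H\in\mathbb Q$. By Taylor's theorem, a smooth function divided by a
monomial with integer exponents is smooth wherever it is locally bounded. A
\emph{b-map} is a smooth map which pulls back each defining function to a
positive smooth multiple of a monomial with nonnegative integer exponents. It
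is a \emph{b-submersion} if its b-differential is onto, and a
\emph{b-fibration} if moreover no hypersurface is mapped into codimension two.

Let $g$ be a b-fibration, and let $(\xi',\eta')\in[0,\infty)^{k}\times\bbR^{l}$
be coordinates centered at $g(p)$. Then there are coordinates $(\xi,\eta)$
centered at $p$ in which $g$ has the standard normal form (see \cite[\S2]{KR})
\begin{equation}\label{E:normal}
 \xi'_j=\prod_{i\in I_j}\xi_i^{e_i},\qquad \eta'=(\eta_1,\dots,\eta_l),
\end{equation}
with $e_i\geq1$ and the sets $I_j$ nonempty and disjoint.

\begin{lem}\label{L:strata}
Let $g:M\to N$ be a b-map of compact manifolds with corners.
\begin{enumerate}[{\normalfont(i)}]
\item Each stratum of $M$ is mapped into a stratum of $N$.
\item If $g$ is a b-submersion, each stratum is mapped onto a stratum.
\item If $g$ is a b-fibration, it is open. For each neighborhood $O$ of $p\in M$,
the set $g(O\cap M^\circ)$ contains all points of $N^\circ$ near $g(p)$.
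\end{enumerate}
\end{lem}

\begin{proof}
The hypersurfaces through $p$ determine those through $g(p)$, and strata are
connected, which gives (i). For (ii), any b-vector field on $N$ lifts by a
partition of unity to a b-vector field on $M$, whose flow is complete and
preserves strata. So the image of a stratum is invariant under the flows of
b-vector fields on $N$, and these act transitively on each stratum. Part (iii)
is read off from \eqref{E:normal}.
\end{proof}

The radial compactification $\ol Z$ of a vector space $Z$ is the closed
hemisphere, in which $Z$ is embedded by $z\mapsto(1,z)/\jap z$. Thus a smooth
map $\varphi:M^\circ\to Z$ extends to a b-map $M\to\ol Z$ if and only if, locally on $M$,
\begin{equation}\label{E:radial}
 \varphi/\jap\varphi\ \text{ is smooth, and }\ \jap\varphi^{-1}=c\,\rho^\alpha
 \ \text{ with $c>0$ smooth and $\alpha_H\in\mathbb Z_{\geq0}$.}
\end{equation}
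The many body compactification $\wh X$ is obtained from $\ol X$ by blowing up
the spheres $\pa\ol V$, $V\in\cS_X$, in any order extending inclusion. For
$V\in\cS_X$ we give $V$ the system $\set{W\in\cS_X:W\subset V}$, and $X/V$ the
system $\set{W/V:V\subset W\in\cS_X}$.

\begin{thm}[Kottke {\cite[\S\S4--5]{Kot}}]\label{T:kottke}
An admissible map $f$ extends to a b-map $\wh f:\wh X\to\wh Y$, which is a
b-fibration if $f$ is an admissible quotient. The boundary of $\wh X$ is the
union of the lifts $N_V\cong B_V\times\wh{X/V}$ of the spheres $\pa\ol V$,
$V\neq\set0$, where $B_V$ is the lift of $\pa\ol V$ to $\wh V$.
\end{thm}

The sets $N_V$ may be disconnected. Using the trivial system on $X/V$, the
theorem shows that $\pi_V$ extends to a b-map $\wh X\to\ol{X/V}$ for each $V\in\cS_X$.

We need explicit coordinates. Given a chain
$\set0=V_0\subsetneq\dots\subsetneq V_k$ in $\cS_X$, write $x=x_1+\dots+x_k+z$
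with $x_j\in V_j\cap V_{j-1}^\perp$ and $z\in V_k^\perp$. Put
\[
 \theta_j=x_j/|x_j|,\qquad t_j=|x_{j+1}|/|x_j|\quad(j<k),\qquad t_k=1/|x_k|.
\]
Let $\Theta_j$ be the open set of unit vectors $\theta\in V_j\cap V_{j-1}^\perp$
such that $V_{j-1}+\bbR\theta$ has hull $V_j$.

\begin{lem}\label{L:charts}
The functions $(t,\theta,z)$ identify an open subset of $\wh X$ with a
neighborhood of $\set{t=0}$ in $[0,\infty)^k\times\prod_j\Theta_j\times V_k^\perp$,
and $t_j$ defines $N_{V_j}$. As the chain varies, the sets $\set{t=0}$ cover $\wh X$.
\end{lem}

\begin{proof}
We use induction on $\dim X$; the case $k=0$ is the interior. Let
$\theta\in\pa\ol X$ have hull $V_1$, and put $x'=x-x_1$. The centers through
$\theta$ are the $\pa\ol W$ with $W\supset V_1$, and the first of them is
$\pa\ol V_1$. In the coordinates $(\theta_1,1/|x_1|,x'/|x_1|)$ it is defined by
the vanishing of the last two entries. Blowing it up gives, locally, the product
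$\Theta_1\times[0,\epsilon)\times\ol{X/V_1}$ with coordinates
$(\theta_1,\jap{x'}/|x_1|,x')$. The other centers lift to
$\Theta_1\times[0,\epsilon)\times\pa\ol{W/V_1}$. So near the preimage of
$\theta$, the space $\wh X$ agrees with $\Theta_1\times[0,\epsilon)\times\wh{X/V_1}$.
Apply the inductive hypothesis to the last factor. In the resulting charts
$\jap{x'}/|x_1|$ is a positive smooth multiple of $t_1$.
\end{proof}

In particular the depth of $\wh X$ is the greatest length $k$ of a chain. The
interior of $N_V$ is $\Theta_V\times X/V$, where $\Theta_V$ is the set of unit
vectors with hull $V$. For $\theta\in\Theta_V$, $z\in X$ and $w\in V$ we have
\begin{equation}\label{E:limit}
 n\theta+\sqrt n\,w+z\longrightarrow(\theta,\pi_Vz)\in N_V\qquad(n\to\infty).
\end{equation}

\begin{prop}\label{P:mapping}
A smooth map $\varphi:M^\circ\to X$ extends to a b-map $M\to\wh X$ if and only if
$\pi_V\varphi$ extends to a b-map $\varphi_V:M\to\ol{X/V}$ for every $V\in\cS_X$.
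\end{prop}

\begin{proof}
Only sufficiency needs proof. Fix $p\in M$ and build a chain starting from
$V_0=\set0$. If $\varphi_{V_{j-1}}(p)$ is an interior point, stop with $k=j-1$.
Otherwise it is a unit vector $\omega_j\in V_{j-1}^\perp$, and we let $V_j$ be
the hull of $V_{j-1}+\bbR\omega_j$. Then $\omega_j\in\Theta_j$.

Pull back all functions on $X$ by $\varphi$. Near $p$, the function $z$ is
smooth, and by \eqref{E:radial} so is $x_j/r_{V_{j-1}}$, with value $\omega_j$
at $p$. Hence $\theta_j$ is smooth, and $t_j$ is a positive smooth multiple of
$r_{V_j}/r_{V_{j-1}}$. By \eqref{E:radial} this ratio is a positive smooth
multiple of a monomial with integer exponents. Its square is
$1-|x_j|^2/r_{V_{j-1}}^2$, so it is bounded and vanishes at $p$. The exponents
are therefore nonnegative, and $\varphi$ extends near $p$ to a b-map into the
chart of Lemma~\ref{L:charts}.
\end{proof}

\section{Visible subspaces as a functor}\label{S:functor}

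\begin{defn}
Let $M$ compactify $X$. A subspace $V\subset X$ is \emph{visible} in $M$ if
there is a union of strata $U_V\subset M$ with the following property: whenever
a sequence $x_n\in X$ converges to $p\in M$, the sequence $d_V(x_n)$ is bounded
if and only if $p\in U_V$. We write $\cS(M)$ for the set of visible subspaces.
\end{defn}

Equivalently, $d_V$ is bounded near each point of $U_V$ and tends to infinity
at every other point. In particular $U_V$ is open.

\begin{thm}\label{T:functor}
Let $M$ and $N$ be compactifications of $X$ and $Y$.
\begin{enumerate}[{\normalfont(i)}]
\item $\cS(M)$ is a linear system.
\item If a linear map $f:X\to Y$ extends to a b-map $g:M\to N$, then it is
admissible for $\cS(M)$ and $\cS(N)$. If $g$ is a b-fibration, then $f$ is an
admissible quotient.
\item $\cS(\wh X)=\cS_X$ for every linear system $\cS_X$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The subspaces $\set0$ and $X$ are visible, with $U_{\set0}=X$ and $U_X=M$.
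By \eqref{E:dist}, visibility is preserved by intersections, with
$U_{V\cap V'}=U_V\cap U_{V'}$. Since $M$ is compact, a vector $v$ lies in a
visible subspace $V$ if and only if the limit points of the sequence $nv$ lie
in $U_V$. So $U_V$ determines $V$. There are only finitely many unions of
strata, hence $\cS(M)$ is finite.

(ii) If $W\in\cS(N)$, then $g^{-1}(U_W)$ is a union of strata by
Lemma~\ref{L:strata}(i). By \eqref{E:dist} it exhibits $f^{-1}(W)$ as visible.

Now let $g$ be a b-fibration, so that $f$ is surjective, and let $V\in\cS(M)$.
The set $g(U_V)$ is a union of strata by Lemma~\ref{L:strata}(ii). We claim that
it exhibits $f(V)$ as visible. Let $y_n\in Y$ converge to $q\in N$.

If $d_{f(V)}(y_n)$ is bounded, choose $x_n\in f^{-1}(y_n)$ with $d_V(x_n)$
bounded. A subsequence converges to some $p\in U_V$, and $q=g(p)$. Conversely,
suppose $q=g(p)$ with $p\in U_V$. Choose a neighborhood $O$ of $p$ such that
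$d_V$ is bounded on $O\cap X$. By Lemma~\ref{L:strata}(iii), $y_n\in f(O\cap X)$
for large $n$, so $d_{f(V)}(y_n)$ is bounded. This proves the claim.

(iii) Each $V\in\cS_X$ is the preimage of $\set0$ under $\pi_V$, which extends
to a b-map $\wh X\to\ol{X/V}$. So $V$ is visible by (ii). Conversely, let
$Z\neq\set0$ be visible with hull $V$, and choose $\theta\in Z\cap\Theta_V$.
Then $\lim n\theta\in U_Z$. By \eqref{E:limit}, $\lim n\theta'$ lies in the same
stratum for all unit vectors $\theta'\in V$ near $\theta$. All these $\theta'$
therefore lie in $Z$, and $Z=V$.
\end{proof}

\begin{cor}\label{C:exist}
A diagram has a compactification if and only if every $\cG_a$ is finite. In that
case the many body spaces of the $\cG_a$ form a compactification, and every
compactification $(M_a)$ satisfies $\cG_a\subset\cS(M_a)$.
\end{cor}

\begin{proof}
Given a compactification, Theorem~\ref{T:functor} shows that the finite families
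$\cS(M_a)$ are closed under the operations generating the $\cG_a$. Conversely,
if the $\cG_a$ are finite, they are linear systems for which all arrows are
admissible and the marked ones are admissible quotients. Now apply
Theorem~\ref{T:kottke}.
\end{proof}

Between many body spaces, weaker hypotheses already force admissibility. In the
next statement $B_{\set0}$ is a point and $N_{\set0}=\wh Y$.

\begin{thm}\label{T:mb}
Let $f:X\to Y$ be a linear map between spaces with linear systems.
\begin{enumerate}[{\normalfont(i)}]
\item $f$ extends continuously to $\wh X\to\wh Y$ if and only if it is admissible.
\item Let $f$ be admissible, let $\set0\neq V\in\cS_X$, and let $V'$ be the hull
of $f(V)$. Then $\wh f$ maps $N_V$ into $N_{V'}$ by the product of the maps
$B_V\to B_{V'}$ and $\wh{X/V}\to\wh{Y/V'}$ induced by $f$.
\item For admissible $f$ the following are equivalent: $\wh f$ is open; $\wh f$
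is a b-submersion; $\wh f$ is a b-fibration; $f$ is an admissible quotient.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Sufficiency is Theorem~\ref{T:kottke}. Suppose $W\in\cS_Y$ and
$Z=f^{-1}(W)$ differs from its hull $V$. Choose $\theta\in Z\cap\Theta_V$ and
$w\in V\setminus Z$. By \eqref{E:limit}, the sequences $n\theta$ and
$n\theta+\sqrt n\,w$ have the same limit in $\wh X$. Under $\pi_Wf$ the first is
sent to $0$ and the second tends to infinity. So $f$ has no continuous extension.

(ii) The induced maps $V\to V'$ and $X/V\to Y/V'$ are admissible. If
$\theta\in\Theta_V$ and $f(\theta)\in W\in\cS_Y$, then $V\subset f^{-1}(W)$.
Hence $f(\theta)$ has hull $V'$. Applying \eqref{E:limit} in $X$ and in $Y$, we
see that $\wh f$ sends $(\theta,\pi_Vz)$ to
$(f(\theta)/|f(\theta)|,\pi_{V'}f(z))$, or to $f(z)$ if $V'=\set0$. This proves
the assertion on the interior of $N_V$, and continuity gives the rest.

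(iii) By Theorem~\ref{T:kottke} and Lemma~\ref{L:strata}, it suffices to show
that $f$ is an admissible quotient if $\wh f$ is open or a b-submersion. In
either case $f$ is surjective. Take $V$, $V'$ and $\theta$ as in (ii), with
$V'\neq\set0$. Since $U_V$ is an open union of strata, in either case
$\wh f(U_V)$ contains a neighborhood of $\lim nf(\theta)$ in its stratum. So it
contains $\lim n\theta'$ for an open set of unit vectors $\theta'\in V'$. But
each point of $\wh f(U_V)$ is the limit of a sequence at bounded distance from
$f(V)$, and so lies over $\ol{f(V)}\subset\ol Y$. Hence these $\theta'$ belong
to $f(V)$, and $f(V)=V'\in\cS_Y$.
\end{proof}

\section{Minimality}\label{S:min}

By Corollary~\ref{C:exist}, the next theorem applies to $M=M_a$ and
$\cS_X=\cG_a$ for any compactification of a diagram.

\begin{thm}\label{T:count}
Let $M$ compactify $X$, and let $\cS_X\subset\cS(M)$ be a linear system.
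\begin{enumerate}[{\normalfont(i)}]
\item The depth of $M$ is at least that of $\wh X$.
\item If the identity extends to a b-map $\beta:M\to\ol X$, then $M$ has at
least as many boundary hypersurfaces as $\wh X$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\set0=V_0\subsetneq\dots\subsetneq V_k$ be a chain in $\cS_X$. We show
by induction on $j$ that, for every $x\in X$, the closure of $x+V_j$ in $M$
contains a point of codimension at least $j$. This is trivial for $j=0$.

Choose $v\in V_j\setminus V_{j-1}$, and points $p_n$ of codimension at least
$j-1$ in the closure of $x+nv+V_{j-1}$. They lie in $U_{V_{j-1}}$. After passing
to a subsequence, they lie in one stratum $F$ and converge to a point $p$ in the
closure of $x+V_j$. Each neighborhood of $p$ meets $x+nv+V_{j-1}$ for
arbitrarily large $n$, so $p\notin U_{V_{j-1}}$. Thus $p\in\ol F\setminus F$,
and $p$ has codimension at least $j$.

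(ii) The hypersurfaces of $\wh X$ correspond to pairs $(V,C)$, where
$\set0\neq V\in\cS_X$ and $C$ is a component of $\Theta_V$. Fix such a pair. By
\eqref{E:radial}, $\pi_V$ is a smooth function divided by a monomial with
integer exponents. It is locally bounded on $U_V$, hence smooth there. The map
\[
 \Phi=(\beta,\pi_V):U_V\cap\pa M\longrightarrow\pa\ol V\times X/V
\]
is onto, since it sends each limit point of $n\theta+z$ to $(\theta,\pi_Vz)$.
Its target has dimension $\dim X-1$, so strata of codimension at least two have
images of measure zero. Hence there is a stratum $H\subset U_V$ of codimension
one such that $\Phi(H)\cap(C\times X/V)$ has positive measure. Then $\beta(H)$
meets $C$ and spans $V$.

It remains to show that $\beta(H)$ meets no other component $C'$ of $\Theta_V$,
for then $H$ determines $(V,C)$. Removing subspaces of codimension at least two
does not disconnect an open convex cone. So $C$ and $C'$ lie on opposite sides
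of a hyperplane $W$ of $V$ with $W\in\cS_X$. Choose a linear form $\ell$ on $X$
with $V\cap\ker\ell=W$.

Since $\beta(H)\not\subset\pa\ol W$, the stratum $H$ is disjoint from $U_W$. As
$d_W\asymp d_V+|\ell|$, it follows that $|\ell|\to\infty$ at every point of $H$.
Thus $\ell$ has a definite sign near each point of $H$, and this sign is
constant because $H$ is connected. So $\ell$ does not change sign on $\beta(H)$,
which therefore misses $C'$.
\end{proof}

We now compare the smooth structures. A \emph{corner blow-up} of $M$ is the
result of finitely many successive blow-ups of boundary faces of codimension
two. It has the same interior as $M$.

\begin{defn}\label{D:conic}
A compactification $M$ of $X$ is \emph{conic} if there are subspaces
$Z_1,\dots,Z_m$ with zero intersection such that each $\pi_{Z_i}$ extends to a
b-map $M\to\ol{X/Z_i}$. A positive function $u$ on $X$ is \emph{piecewise
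monomial} on $M$ if near each point of $M$ we have
$u\asymp\min_\mu\max_\nu m_{\mu\nu}$ for finitely many monomials $m_{\mu\nu}$.
\end{defn}

Piecewise monomial functions are closed under finite maxima and under pullback
by b-maps. They are also closed under minimizing along a b-fibration.

\begin{lem}\label{L:inf}
Let $f:X\to Y$ extend to a b-fibration $g:M\to N$, and let $u\geq1$ be piecewise
monomial on $M$. Then $y\mapsto\inf_{f(x)=y}u(x)$ is piecewise monomial on $N$.
\end{lem}

\begin{proof}
Fix $q\in N$ and coordinates $(\xi',\eta')$ centered at $q$. Cover $g^{-1}(q)$
by finitely many boxes $\set{\xi_i<\epsilon,\ |\eta_i|<\epsilon}$ on which
\eqref{E:normal} holds and $u\asymp\min_\mu\max_\nu m_{\mu\nu}$, with monomials
in $\xi$. These boxes cover $f^{-1}(y)$ for $y$ near $q$. So it suffices to
treat the infimum over one box.

Put $s_i=\log(\epsilon/\xi_i)>0$. Up to additive constants,
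$\log m_{\mu\nu}=\lambda_{\mu\nu}(s)$ with rational linear forms
$\lambda_{\mu\nu}$. The fiber over $y$ is given by fixing $\eta_1,\dots,\eta_l$
and by the equation $As=s'$. Here $(As)_j=\sum_{i\in I_j}e_is_i$, and $s'_j>0$
differs from $-\log\xi'_j(y)$ by a constant. The logarithm of the infimum is
thus within a constant of $\min_\mu L_\mu(s')$, where
\[
 L_\mu(s')=\inf\set{\textstyle\max_\nu\lambda_{\mu\nu}(s):s\geq0,\ As=s'}.
\]
Since $u\geq1$, homogeneity gives $\max_\nu\lambda_{\mu\nu}\geq0$ on the
orthant. The equation $As=s'$ has a solution $s\geq0$ for every $s'\geq0$, so
$L_\mu$ is finite. Its epigraph is the projection of the rational polyhedral cone
\[
 \set{(s,s',\tau):s\geq0,\ As=s',\ \lambda_{\mu\nu}(s)\leq\tau\text{ for all }\nu},
\]
and is therefore a rational polyhedral cone. So $L_\mu$ is a maximum of finitely
many rational linear forms. Exponentiating proves the lemma.
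\end{proof}

The next lemma is the familiar principalization of monomial ideals; compare
\cite{Gow} and, for corners, \cite{KM}.

\begin{lem}\label{L:princ}
Given finitely many piecewise monomial functions on $M$, there is a corner
blow-up on which each of them is locally comparable to a single monomial.
\end{lem}

\begin{proof}
By compactness, finitely many monomials are involved. It suffices to arrange
that for each ratio $\rho^\alpha$ of two of them, either $\rho^\alpha$ or
$\rho^{-\alpha}$ is bounded near each point. This property persists under
further blow-ups, so we may consider a single $\alpha$, with integer entries.

Call a pair of hypersurfaces $(H,H')$ \emph{bad} if they meet and
$\alpha_H>0>\alpha_{H'}$, and call $\alpha_H-\alpha_{H'}$ its \emph{gap}. Take a
bad pair with the largest gap $\delta$, and blow up all components of $H\cap H'$.
This separates $H$ from $H'$. Each new hypersurface $E$ has exponent
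$\alpha_E=\alpha_H+\alpha_{H'}$. If $(E,G)$ is bad, then $(H,G)$ was bad, and
$\alpha_E-\alpha_G<\alpha_H-\alpha_G\leq\delta$. The same reasoning applies to a
bad pair $(G,E)$. So the number of bad pairs with gap $\delta$ drops, and no
larger gap appears. After finitely many steps no bad pair remains.
\end{proof}

\begin{thm}\label{T:dominate}
Let $(M_a)$ be a compactification of a diagram by conic spaces, and let
$\wh X_a$ be the many body space of $\cG_a$. Then each $M_a$ has a corner
blow-up $M'_a$ such that the identity extends to a surjective b-map
$M'_a\to\wh X_a$.
\end{thm}

\begin{proof}
Consider the subspaces $V\subset X_a$ for which $r_V$ is piecewise monomial on
$M_a$. They include $X_a$, and by \eqref{E:radial} the subspaces $Z_i$ of
Definition~\ref{D:conic}. By \eqref{E:dist} and Lemma~\ref{L:inf}, these
families are closed under intersections, preimages and marked images. So they
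contain $\set0$, and hence all of $\cG_a$, which is finite by
Corollary~\ref{C:exist}. Choose $M'_a$ by Lemma~\ref{L:princ} so that each
$r_V$, $V\in\cG_a$, is locally comparable to a monomial.

Every linear form on $X_a$ is a sum of forms each vanishing on one of the $Z_i$.
By \eqref{E:radial}, it is therefore a smooth function divided by a monomial
with integer exponents, on $M_a$ and so on $M'_a$. The same is then true of the
vector $(1,\pi_Vx)$, whose norm is $r_V$.

Suppose $r_V\asymp\rho^{-\alpha}$ near $p\in M'_a$. Restrict to a curve
transverse to a hypersurface $H\ni p$ at a nearby point of codimension one.
Taylor's theorem and $r_V\geq1$ show that $\alpha_H$ is a nonnegative integer.
So $\rho^\alpha(1,\pi_Vx)$ is smooth near $p$, being bounded. Its norm
$\rho^\alpha r_V$ is bounded below, hence smooth and positive. This is
\eqref{E:radial} for $\pi_V$. Proposition~\ref{P:mapping} now gives the b-map,
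whose image is compact and dense.
\end{proof}

\begin{rmk}
The qualifications in these theorems are needed. For $\dim X\geq2$, the space
$\ol X\times\ol X$ is a conic compactification for the two projections
$X^2\to X$. It has two hypersurfaces, while the many body solution has three,
and it maps to the latter only after its corner is blown up. The
compactification of $\bbR$ by $\tanh$ has no corners to blow up, and the
identity does not extend to a b-map from it to $\ol\bbR$.
\end{rmk}

\section{Shapes which can always be compactified}\label{S:shapes}

In this section all arrows are marked. For subspaces $K_p\subset X$, $p\in P$,
let $\cG(K)$ be the smallest family which contains $\set0$ and $X$ and is closed
under intersections and under $V\mapsto V+K_p$. The diagram of projections
$X\to X/K_p$ generates $\cG(K)$ in $X$, and the images of $\cG(K)$ in the
quotients. This remains true if we add the maps $X/K_p\to X/K_q$ for
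$K_p\subset K_q$. By Corollary~\ref{C:exist}, the projections extend
simultaneously to b-fibrations if and only if $\cG(K)$ is finite.

Let $P$ be a finite poset. A \emph{representation} of $P$ is a space $X$ with
subspaces $K_p$ such that $K_p\subset K_q$ for $p<q$. Subposets always carry the
induced order.

\begin{thm}\label{T:poset}
The family $\cG(K)$ is finite for every representation of $P$ if and only if $P$
contains none of $(1,1,1,1)$, $(2,2,2)$ and $(1,2,3)$. If $P$ contains one of
them, there is a representation with $\cG(K)$ infinite in which
$K_p\subset K_q$ holds only for $p\leq q$.
\end{thm}

\begin{proof}[Proof of necessity]
We give three examples, all variants of the classical construction of addition
by incidences.

For $(2,2,2)$, take in $\bbR^3$ the flags
\[
 \bbR e_1\subset\set{y=0},\qquad \bbR e_2\subset\set{x=0},\qquad
 \bbR(e_1+e_2)\subset\set{x-y=z}.
\]
Then $\set{x=y}=\set{x=y=0}+\bbR(e_1+e_2)$ lies in $\cG(K)$. Starting from
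$\set{y=kz}$, intersect with $\set{x-y=z}$, add $\bbR e_2$, intersect with
$\set{x=y}$, and add $\bbR e_1$. The result is $\set{y=(k+1)z}$, so $\cG(K)$ is infinite.

For the other two posets, let $X=\bbR^2\oplus\bbR^2\ni(u,v)$, and include
$A=\set{u=0}$, $B=\set{v=0}$ and $\Delta=\set{u=v}$ among the $K_p$. Let
$t_c\subset\bbR^2$ be the line of slope $c\in\bbR\cup\set\infty$. The subspaces
$\set{u\in t_c}$, $\set{v\in t_c}$ and $\set{u-v\in t_c}$ are obtained from each
other by intersecting with one of $A,B,\Delta$ and adding another. Let $T$ be
the set of slopes for which they lie in $\cG(K)$. For $E=\set{u_1=u_2+v_1=0}$
and $c\in\bbR$ we have
\[
 (E\cap\set{v\in t_c})+\Delta=\set{u-v\in t_{c+1}}.
\]
So $\cG(K)$ is infinite as soon as $0\in T$ and $E\in\cG(K)$.

For $(1,1,1,1)$, take $A$, $B$, $\Delta$ and $\Pi=\set{u_2+v_1=0}$. The
subspaces $(\Pi\cap B)+A$ and $(\Pi\cap A)+B$ show that $0,\infty\in T$, and
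$E=\Pi\cap\set{u\in t_\infty}$. This is the example of the introduction.

For $(1,2,3)$, take the chains
\[
 \Delta,\qquad 0\oplus t_\infty\subset A,\qquad
 t_0\oplus0\subset B\subset\set{v\in t_1}.
\]
Then $0,1,\infty\in T$, and
$E=\set{u\in t_\infty,\ v\in t_0,\ u-v\in t_1}+(0\oplus t_\infty)$.

If $P$ contains one of these posets $P'$, extend the example by letting $K_p$
be the sum of the $K_{p'}$ with $p'\in P'$ and $p'\leq p$. To make the inclusion
order exactly $P$, add the direct summand $\bbR^P$ with subspaces
$\operatorname{span}\set{e_q:q\leq p}$.
\end{proof}

For sufficiency we use the following theorem of Kleiner \cite{Kle} and Drozd
\cite{Dro}; see also \cite[Theorem~1.4]{DK}. Suppose $P$ contains none of
$(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$, $(1,2,5)$ and $(N,4)$. Here $(N,4)$ is the
disjoint union of the zigzag $p_1<p_2>p_3<p_4$ and a chain of four elements.
Then the quadratic form
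\[
 \chi(d)=d_0^2+\sum_pd_p^2+\sum_{p<q}d_pd_q-d_0\sum_pd_p
\]
is positive on nonzero vectors of nonnegative integers. Moreover every
indecomposable representation satisfies $\chi(d)=1$, where $d_0=\dim X$ and
$d_p=\dim(K_p/\sum_{q<p}K_q)$.

\begin{proof}[Proof of sufficiency]
Let $P$ contain none of our three posets. The theorem just quoted applies,
because its last three posets contain $(1,2,3)$. By \S\ref{S:lin} we may assume
that the representation is indecomposable.

\emph{We first show that $\dim X\leq3$.} Call a nonnegative integer vector $d$
with $\chi(d)=1$ a root. Since $\sum_id_i\,\pa_i\chi(d)=2$, some index $i$ has
$d_i>0$ and $\pa_i\chi(d)\geq1$. Now $\chi(d-e_i)=2-\pa_i\chi(d)$. So unless
$d=e_i$, positivity forces $\pa_i\chi(d)=1$, and $d-e_i$ is again a root.

If $\dim X\geq4$, repeating this step leads to a root with $d_0=4$ and
$\pa_0\chi(d)=1$, that is, $\sum_pd_p=7$. By Dilworth's theorem, $P$ is the
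disjoint union of three chains, possibly empty. Let $s_1\geq s_2\geq s_3$ be the
sums of the $d_p$ over these chains. Let $c$ be the sum of $d_pd_q$ over pairs
$p<q$ in different chains. The equation $\chi(d)=1$ becomes
\[
 s_1^2+s_2^2+s_3^2+\sum_pd_p^2+2c=26.
\]
Since $\sum_pd_p^2\geq7$, there are three possibilities.
\begin{enumerate}[(1)]
\item $s=(3,3,1)$, all $d_p\leq1$, and $c=0$. The support of $d$ in $P$ is $(1,3,3)$.
\item $s=(3,2,2)$, one $d_p$ equals $2$, the others are at most $1$, and $c=0$.
The support is $(2,2,2)$ or $(1,2,3)$.
\item $s=(3,2,2)$, all $d_p\leq1$, and $c=1$. The support has one comparable
pair across chains. Deleting a member of this pair leaves $(2,2,2)$ or $(1,2,3)$.
\end{enumerate}
Each contradicts the hypothesis.

\emph{We now show that $\cG(K)$ is finite.} If $\dim X\leq2$, it consists of
$\set0$, $X$ and the $K_p$. If $\dim X=3$, work in the projective plane. Call
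the points among the $K_p$ \emph{centers} and the lines among them \emph{given
lines}. Adding a given line to a subspace yields that line or $X$. So it
suffices to find a finite set $\Lambda$ of lines with the following properties.
It contains the given lines and the joins of two centers. It also contains the
join of any center with any other point where two lines of $\Lambda$ meet.

No four of the $K_p$ are pairwise incomparable, so there are at most three
centers. If there is at most one, let $\Lambda$ consist of the given lines and
the joins of the center to their pairwise intersections.

If there are two centers, at most one given line $\ell$ avoids both. Let
$\Lambda$ consist of the given lines, the join of the centers and, if $\ell$
exists, the joins of the centers to the points where the other given lines meet
$\ell$. Every line of $\Lambda$ other than $\ell$ passes through a center, and
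the required properties follow.

If there are three centers, every given line contains one of them. Call it
\emph{free} if it contains exactly one. At most one free line passes through
each center, since two would be pairwise incomparable with the other two
centers. Suppose there were three free lines. Choose indices $p_i$ for the
centers and $q_i$ for the free lines through them. As $q_i,p_1,p_2,p_3$ is not
an antichain, we have $p_i<q_i$, and these six indices form $(2,2,2)$.

So there are at most two free lines, and some point $o$, not a center, lies on
all of them. Let $\Lambda$ consist of the lines joining pairs of the four points
given by $o$ and the centers. Two such lines either meet in one of the four
points or together contain all four. Hence $\Lambda$ has the required properties.
\end{proof}

\begin{rmk}
If arbitrary sums are allowed, the corresponding question concerns free modular
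lattices, where Wille \cite{Wil} showed that the excluded posets are $(1,1,1,1)$
and $(1,2,2)$. Our list lies strictly between his and Kleiner's.
\end{rmk}

We turn to diagrams on a finite connected directed graph $Q$. Suppose a vertex
$a$ meets only one arrow $f:X_a\to X_b$, which points away from it. Then $\cG_a$
consists of $\set0$ and $f^{-1}(\cG_b)$, and deleting $a$ does not change the
other families. So we may assume that $Q$ is \emph{reduced}, meaning that it
has no such vertex. The words path, cycle and tree will refer to the underlying
undirected graph.

\begin{thm}\label{T:graph}
Let $Q$ be finite, connected and reduced. Every diagram of surjections on $Q$
has a compactification by b-fibrations if and only if one of the following holds:
\begin{enumerate}[{\normalfont(i)}]
\item $Q$ is strongly connected;
\item $Q$ is a path or a cycle;
\item $Q$ is a tree with three leaves, and the numbers of arrows on its three
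arms which point away from the branch vertex are $(1,1,k)$ for some $k$, or $(1,2,2)$.
\end{enumerate}
\end{thm}

\begin{proof}
If all arrows of a diagram are invertible, it generates only trivial subspaces.
This covers (i), where surjectivity forces all dimensions to agree.

In case (ii) we may assume that $Q$ is not an oriented cycle. Every diagram is
then a direct sum of diagrams with invertible arrows and of \emph{strings}
\cite{Gab,BR}. A string has bases such that each arrow sends the basis vectors
to distinct basis vectors or to zero. It generates only coordinate subspaces,
of which there are finitely many.

In case (iii), restrict the diagram to each arm, including the branch vertex. By
\cite{Gab} it is a direct sum of strings consisting of copies of $\bbR$ and
identity maps along an interval. The intervals which miss the branch vertex
split off from the whole diagram. In the complementary summand, the arrows
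pointing toward the branch vertex are injective, and hence invertible. This
summand is thus a diagram of quotients $X/K_p$ for a representation of $(1,1,k)$
or $(1,2,2)$, and Theorem~\ref{T:poset} applies.

Conversely, suppose (i)--(iii) fail. Let $Q$ first be a tree, so that its leaves
are sinks. If it has at least four leaves, use the example for $(1,1,1,1)$,
placing the quotients at four leaves, $0$ at the other leaves, and $X$ elsewhere.
If it has three, the three numbers in (iii) define a poset containing $(2,2,2)$
or $(1,2,3)$. Take a representation of it with $\cG(K)$ infinite. Put the
quotient maps on the outward arrows and identities on the inward ones.

Now let $Q$ contain a cycle. To \emph{twist} a connected subgraph containing a
cycle, put $\bbR^2$ at its vertices, a rotation of infinite order on one arrow
of the cycle, and identities on its other arrows. If the generated family at one
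of its vertices contains a line, it is infinite. Below, unspecified arrows are
identities where the dimensions agree and arbitrary surjections otherwise.

Choose a strongly connected component $C\neq Q$ which no arrow enters from
outside. If $C$ contains an arrow, twist $C$ and put $\bbR$ elsewhere. The
kernel of an arrow leaving $C$ provides a line. Otherwise $C$ is a single source
$a$, with at least two outgoing arrows.

If a component of $Q\setminus\set a$ contains a cycle, twist it, and put
$\bbR^3$ at $a$ and $\bbR^2$ elsewhere. Give different kernels to an arrow from
$a$ into this component and to another arrow from $a$. The image of the second
kernel under the first arrow provides a line.

In the remaining case all components of $Q\setminus\set a$ are trees, and one of
them, $T$, receives at least two arrows from $a$. There are three possibilities.
\begin{enumerate}[(1)]
\item There is another component. Twist $T\cup\set a$ and put $\bbR$ elsewhere.
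\item $T$ is the only component and receives exactly two arrows. Then $Q$ has a
unique cycle but is not a cycle, so it has a leaf, which is a sink. Put $\bbR$
there and twist the rest.
\item $T$ is the only component and receives at least three arrows. Put $\bbR^2$
on $T$ and $\bbR^3$ at $a$. Let three of the arrows be $f_1=(y,z)$, $f_2=(z,x)$
and $f_3=(x,x+y)$. Then $f_3(\ker f_1)=t_1$, and for $c>0$ we have
$f_3(f_1^{-1}t_c\cap f_2^{-1}t_1)=t_{1+1/c}$. This produces the infinitely many
slopes $1,2,3/2,5/3,\dots$.
\end{enumerate}
In every case a generated family is infinite, and Corollary~\ref{C:exist} applies.
\end{proof}

\section{An application}\label{S:appl}

We consider the problem of Melrose and Singer \cite{MS}, in the form given in
\cite[\S6]{Kot}. Let $X\neq\set0$. A \emph{solution} is a sequence of
compactifications $M_n$ of $X^n$, with $M_1=\ol X$, to which the permutations,
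the coordinate projections $X^n\to X^k$ and the differences
$(u_1,\dots,u_n)\mapsto u_i-u_j$ all extend as b-fibrations. Kottke's solution
$\wh{X^n}$ uses the subspaces defined by equations $u_i=0$ and $u_i=u_j$. We can
now compare it with every other solution, and decide which of some further
natural maps can be accommodated.

\begin{thm}\label{T:appl}
\mbox{}
\begin{enumerate}[{\normalfont(i)}]
\item In every solution, $M_n$ has depth at least $n$, and a corner blow-up of
$M_n$ maps onto $\wh{X^n}$ by a b-map extending the identity.
\item Let $\cA\subset\mathrm{GL}(X)$. There is a solution to which all the maps
$(u_1,u_2)\mapsto u_1-Au_2$, $A\in\cA$, extend as b-maps if and only if $\cA$
generates a finite group acting freely on $X\setminus\set0$. In that case they
can all be made b-fibrations.
\item There is no solution to which $(u_1,u_2,u_3)\mapsto(u_1+u_2,u_3)$ extends
as a b-map $M_3\to M_2$.
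\end{enumerate}
\end{thm}

\begin{proof}
(i) Kottke's subspaces are intersections of kernels of maps in the diagram, and
they are closed under the generating operations. So they are the generated
families, and their longest chain has length $n$. Each $M_n$ is conic, by the
projections to $M_1$. Apply Theorems~\ref{T:count} and \ref{T:dominate}.

(ii) Let $\Gamma_A=\set{u_1=Au_2}\subset X^2$. In such a solution, $\Gamma_A$ is
visible for $A\in\cA$ and for $A=1$. If $\Gamma_A$ and $\Gamma_B$ are visible,
so is $\Gamma_{AB}$, which is the projection of $\set{u_1=Au_2,\ u_2=Bu_3}$ to
the first and third factors. The monoid generated by $\cA$ is therefore finite,
and hence is a group $G$. The fixed space of $g\in G$ is a projection of
$\Gamma_g\cap\Gamma_1$. So it is visible in $\ol X$, and equals $\set0$ or $X$.
Thus $G$ acts freely on $X\setminus\set0$.

Conversely, given such a group $G$, equip $X^n$ with the subspaces defined by
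equations $u_i=0$ and $u_i=gu_j$, where $i\neq j$ and $g\in G$. These form
linear systems, trivial for $n=1$, for which all the maps are admissible.
Eliminating a variable produces equations of the same form, and equations
$u_j=gu_j$. By freeness the latter are vacuous or say $u_j=0$. So the coordinate
projections are admissible quotients. For $A\in G$, the image of $\Gamma_g$
under $u_1-Au_2$ is $(g-A)X$, which is $\set0$ or $X$. So these maps and the
differences are admissible quotients too, and Theorem~\ref{T:kottke} applies.

(iii) The preimage $\set{u_1+u_2=u_3}$ of $\Gamma_1$ would be visible in $M_3$.
Intersect it with $\set{u_1=ku_2}$ and project to $(u_3,u_2)$. This shows that
$\Gamma_{k+1}$ is visible whenever $\Gamma_k$ is, contradicting the finiteness
of $\cS(M_2)$.
\end{proof}

\end{document}
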